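\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\e{{\mathrm e}}
\def\eps{\varepsilon}
\def\dif{{\mathrm d}}
\def\tr{\operatorname{tr}}
\def\mR{{\mathbb R}}
\def\mE{{\mathbb E}}
\def\mW{{\mathbb W}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\sD{{\mathscr D}}
\def\sK{{\mathscr K}}
\def\sL{{\mathscr L}}
\def\sP{{\mathscr P}}
\def\sR{{\mathscr R}}
\def\fF{{\mathfrak F}}
\def\dF{{\mathbf d}_{\mathfrak F}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Invariant measures of McKean--Vlasov equations via resolvents]
{Invariant measures of singular McKean--Vlasov equations: short proofs via resolvents}
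\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua, Wang and Xie proved that a McKean--Vlasov equation with singular
coefficients has an invariant measure if a Lyapunov inequality holds at a single
moment level. We give a short proof of this theorem in its full generality.
Schauder's theorem is applied to discounted occupation measures started at a
minimum of the Lyapunov function, and the discount is then sent to zero. The
required continuity is that of operator inversion. No ergodic theory of the
frozen equations and no derivative estimates for their semigroups are needed, and
a singular drift may be combined with a law-dependent diffusion coefficient.
Resolvents also give the anchored uniqueness and ergodicity theorem of the same
authors, with the same constants and without parabolic equations, for every dual
distance determined by bounded continuous test functions. This includes the three
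distances that they consider.

\bigskip
\noindent{\bf AMS 2020 Mathematics Subject Classification:} 60H10; 60J35; 60J60

\noindent{\bf Keywords:} McKean--Vlasov SDEs; singular drift; invariant measures;
resolvents; vanishing discount.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equilibria of the McKean--Vlasov equation
\begin{equation}\label{sde}
\dif X_t=b(X_t,\cL_{X_t})\,\dif t+\sigma(X_t,\cL_{X_t})\,\dif W_t
\end{equation}
in $\mR^d$, $d\geq1$. Here $W$ is a $d$-dimensional Brownian motion, $\cL_{X_t}$
is the law of $X_t$, and $b$, $\sigma$ are measurable. Fixing the measure argument
at $\mu$ gives the \emph{frozen equation}
\begin{equation}\label{frozen}
\dif X_t=b(X_t,\mu)\,\dif t+\sigma(X_t,\mu)\,\dif W_t .
\end{equation}
An equilibrium of \eqref{sde} is a measure that is invariant for its own frozen
equation.

\smallskip
There may be several equilibria \cite{Daw83}, so general existence results rely on
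topological fixed point theorems. The usual map sends $\mu$ to the invariant
measure of \eqref{frozen}; see Bogachev, R\"ockner and Shaposhnikov \cite{BRS19}
and Zhang \cite{Zh23}. With this map, Hua, Wang and Xie \cite[Theorem 2.3]{HWX}
obtained existence under local assumptions on the coefficients and a Lyapunov
inequality on one moment ball. To define the map they use the strong Feller
property, irreducibility and Foster--Lyapunov theory \cite{XZ20,MT93}. To prove it
continuous they use a stability estimate, which rests on the theory of backward
Kolmogorov equations and the gradient and Hessian bounds of \cite{XXZ26}. Their
second principal result \cite[Theorem 2.13]{HWX}, on uniqueness and convergence to
equilibrium, comes from the same stability theory.

\smallskip
Other maps have been used under different hypotheses. For continuous coefficients
with a one-sided Lipschitz bound, Bao, Scheutzow and Yuan \cite{BSY22} apply
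Kakutani's theorem to the set of all frozen invariant measures, and so do not need
their uniqueness. Sun and Wong \cite{SW25} apply Schauder's theorem to the period
map of the nonlinear flow.

\smallskip
{\bf Main contributions.} We reprove the two theorems of \cite{HWX} from the
resolvent $R^\mu_\lambda$ of \eqref{frozen}.

\smallskip
{\it (i) Existence without frozen invariant measures.}
Theorem \ref{main1} contains \cite[Theorem 2.3]{HWX}. Its proof has three steps.
First, the continuity hypothesis makes the frozen generator norm continuous in
$\mu$ as an operator from $W^{2,p}$ to $L^p$ on a ball, so its Dirichlet resolvent
is norm continuous too. Second, if $x_0$ minimizes the Lyapunov function, then
$\mu\mapsto\eps R^\mu_\eps(x_0,\cdot)$ preserves the moment ball exactly, and hence
has a fixed point. Third, the resolvent identity shows that every limit of these
fixed points as $\eps\to0$ is an equilibrium. None of the results of
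\cite{MT93,XXZ26,XZ20}, and no stability estimate, enters the argument.

\smallskip
{\it (ii) Anchored uniqueness without Kolmogorov equations.}
One application of It\^o's formula to $R^\mu_\lambda f$ gives the Laplace transform
of Duhamel's formula, and Theorem \ref{main2} follows. We require the distance to
be determined by bounded continuous test functions. This condition is not stated
in \cite[Theorem 2.13]{HWX}, but it holds for all three distances used there; see
Remark \ref{remT}.

\smallskip
The individual devices are classical. Averaging in time goes back to Krylov and
Bogolyubov \cite{KB37}, and its combination with Lyapunov functions to Khasminskii
\cite{Kh12}. Perturbation of resolvents in $L^p$ underlies the work of Stroock and
Varadhan \cite{SV}. Discounted occupation measures and vanishing discount limits
are familiar in stochastic games and mean field games; see, e.g., \cite{JN21,IMWX}.
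In (ii), the convolution inequality and the way rates are extracted from it follow
\cite{HWX}. For smooth coefficients, Cormier \cite{Cor25} had earlier studied local
stability through the frozen process, a Volterra equation and its Laplace
transform.

\smallskip
Section 2 states the results. Section 3 lists the classical facts we use and treats
the Dirichlet problem. The two theorems are proved in Sections 4 and 5, which are
independent of each other.

\medskip
\noindent{\bf Notations.}
The space $\sP$ of probability measures on $\mR^d$ carries the weak topology, and
$\mu(f):=\int f\,\dif\mu$. We write $C_b$ for the bounded continuous functions on
$\mR^d$, $B_n:=\{|x|<n\}$, and $\tau_n$ for the exit time from $B_n$. Matrices carry
the Hilbert--Schmidt norm. We fix $p\in(d,\infty)$ and put
$\mW_n:=W^{2,p}(B_n)\cap W^{1,p}_0(B_n)$. The generator of \eqref{frozen} is
\[
\sL_\mu u:=\tr\big(a(\cdot,\mu)\nabla^2u\big)+b(\cdot,\mu)\cdot\nabla u,
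\qquad a:=\tfrac12\sigma\sigma^*,
\]
and $\mE^\mu_x$ is the expectation for its solution started at $x$. If there is no
explosion, we set
\[
P^\mu_tf(x):=\mE_x^\mu f(X_t),\qquad
R^\mu_\lambda f:=\int_0^\infty\e^{-\lambda t}P^\mu_tf\,\dif t,\qquad\lambda>0 .
\]
Finally, $(g*h)(t):=\int_0^tg(t-s)h(s)\,\dif s$.

\section{Assumptions and main results}

\subsection{Existence of invariant measures}
We call $\mu\in\sP$ \emph{invariant} for \eqref{sde} if \eqref{sde} has a weak
solution with $\cL_{X_t}=\mu$ for all $t\geq0$. As in \cite{HWX}, uniqueness of
solutions to the nonlinear equation is not assumed.

\begin{enumerate}
\item[$(\mathbf H_0)$] For each $\mu\in\sP$, the matrix $\sigma(\cdot,\mu)$ is
locally H\"older continuous and everywhere invertible, and
$b(\cdot,\mu)\in L^p_{\rm loc}$.

\smallskip
\item[$(\mathbf H_1)$] There are a $C^2$ function $U\geq0$ and a lower
semicontinuous function $V:\mR^d\to(0,\infty)$, both with compact sublevel sets,
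and a level $M_0>0$ with the following properties. The set
\[
\cK:=\{\mu\in\sP:\mu(V)\leq M_0\}
\]
is nonempty, and
\begin{equation}\label{lyap}
\sL_\mu U\leq-\kappa_0V+\sum_{i=1}^Nc_iV^{\alpha_i}\mu(V)^{\beta_i}+c_0
\quad\text{on }\mR^d,\qquad\mu\in\cK,
\end{equation}
where the constants $\kappa_0>0$, $c_i\geq0$, $\alpha_i\in[0,1)$, $\beta_i\geq0$
satisfy
\begin{equation}\label{trap}
c_0+\sum_{i=1}^Nc_iM_0^{\alpha_i+\beta_i}\leq\kappa_0M_0 .
\end{equation}

\item[$(\mathbf H_2)$] For each $n$, the maps $\mu\mapsto b(\cdot,\mu)\in L^p(B_n)$
and $\mu\mapsto a(\cdot,\mu)\in L^\infty(B_n)$ are continuous on $\cK$.
\end{enumerate}

\begin{theorem}\label{main1}
Under $(\mathbf H_0)$--$(\mathbf H_2)$, the set $\cK$ contains an invariant measure
of \eqref{sde}.
\end{theorem}

\begin{remark}
In \cite[Theorem 2.3]{HWX} it is assumed in addition that either $b(\cdot,\mu)$ is
locally H\"older continuous or $\sigma$ does not depend on $\mu$. The exponents in
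$(\mathbf H_0)$ and $(\mathbf H_2)$ may there be different or infinite. Since the
conditions are local, one can pass to a smaller common $p\in(d,\infty)$. The
condition $\cK\neq\emptyset$ is implicit there and is clearly necessary.
\end{remark}

\subsection{Anchored uniqueness and rates of convergence}
Let $\mu_*$ be an invariant measure whose frozen equation does not explode, and put
$P^*_t:=P_t^{\mu_*}$. A normed class $\fF$ of test functions defines
\begin{equation}\label{dual}
\dF(\mu,\nu):=\sup_{\|f\|_\fF\leq1}|\mu(f)-\nu(f)|,
\end{equation}
which is assumed to separate the measures under consideration. Following
\cite{HWX}, we work with a class of \emph{admissible} solutions $X$ of \eqref{sde},
for which the relevant quantities are finite. Precisely, the bounds below hold for
them, and
\[
\sD(t):=\dF(\cL_{X_t},\mu_*)
\]
is locally bounded, as is also required in \cite[Lemma 5.1]{HWX}. An invariant
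measure is admissible if its stationary solution is. We write $\nu_0:=\cL_{X_0}$.

\begin{enumerate}
\item[$(\mathbf U_0)$] The supremum in \eqref{dual} is unchanged if it is restricted
to $f\in\fF\cap C_b$.

\smallskip
\item[$(\mathbf U_1)$] There are a function $\ell:\mR_+\to\mR_+$ decreasing to zero,
locally bounded weights $\Theta_j\geq1$ and locally integrable kernels
$\sK_j\geq0$ such that, for $\|f\|_\fF\leq1$ and admissible $X$,
\[
|\nu_0(P^*_tf)-\mu_*(f)|\leq C_{\nu_0}\ell(t)\quad(t\geq0),\qquad
|\nabla^jP^*_tf|\leq\sK_j(t)\,\Theta_j\quad(t>0).
\]
The last bound is required for $j=1$, and also for $j=2$ if $\sigma$ depends on the
law.

\smallskip
\item[$(\mathbf U_2)$] There are constants $\kappa_b,\kappa_a,C_b^*,C_a^*\geq0$ and
measurable $\Psi_b,\Psi_a\geq0$ such that, for all $\mu$, all admissible $X$ and all
$t\geq0$,
\begin{align*}
|b(\cdot,\mu)-b(\cdot,\mu_*)|&\leq\kappa_b\,\dF(\mu,\mu_*)\,\Psi_b,
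&\mE(\Theta_1\Psi_b)(X_t)&\leq C_b^*,\\
|a(\cdot,\mu)-a(\cdot,\mu_*)|&\leq\kappa_a\,\dF(\mu,\mu_*)\,\Psi_a,
&\mE(\Theta_2\Psi_a)(X_t)&\leq C_a^*.
\end{align*}
If $\sigma$ does not depend on the law we take $\kappa_a=0$. When $\kappa_a=0$, the
last bound is dropped.
\end{enumerate}

Put $\Gamma:=\kappa_bC_b^*\sK_1+\kappa_aC_a^*\sK_2$ and
$\sR:=\sum_{n\geq1}\Gamma^{*n}$.

\begin{theorem}\label{main2}
Assume $(\mathbf H_0)$, $(\mathbf U_0)$--$(\mathbf U_2)$ and
$\Lambda:=\int_0^\infty\Gamma(s)\,\dif s<1$. Then $\sD(t)\to0$ as $t\to\infty$ for
every admissible solution, and there is no admissible invariant measure other than
$\mu_*$. Moreover, the following bounds hold for all $t\geq0$.
\begin{enumerate}[\rm(i)]
\item If $\ell(t)\leq\e^{-\lambda t}$, $\theta\in(0,\lambda]$ and
$q:=\int_0^\infty\e^{\theta s}\Gamma(s)\,\dif s<1$, then
\[
\sD(t)\leq C_{\nu_0}(1-q)^{-1}\e^{-\theta t}.
\]
\item If $\ell(t)\leq(1+t)^{-\gamma}$ with $\gamma>0$, and
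$q:=\sup_{t\geq0}\int_0^t\big(\frac{1+t}{1+s}\big)^\gamma\Gamma(t-s)\,\dif s<1$, then
\[
\sD(t)\leq C_{\nu_0}(1-q)^{-1}(1+t)^{-\gamma}.
\]
\item If $\ell(t)\leq(1+t)^{-\gamma}$ with $\gamma>0$, and
$m_\gamma:=\int_0^\infty(1+s)^\gamma\Gamma(s)\,\dif s<\infty$, then
\[
\sD(t)\leq C_{\nu_0}(1+J)(1+t)^{-\gamma},\qquad
J:=\int_0^\infty(1+s)^\gamma\sR(s)\,\dif s<\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{remT}
The distances used in \cite{HWX} are $W_1$, the weighted H\"older dual distance and
the weighted total variation distance. The first two satisfy $(\mathbf U_0)$ because
the truncation $f\mapsto(-k)\vee f\wedge k$ does not increase the norm. For the third,
write the lower semicontinuous weight as an increasing limit of nonnegative
$w_k\in C_b$, and test with $w_kg$, where $g\in C_b$ and $|g|\leq1$.

We make no claim for classes that violate $(\mathbf U_0)$. Duhamel's formula, on which
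both our proof and that of \cite{HWX} depend, can fail for unbounded test functions.
For example, compare $\dif X_t=(1+X_t^2)\,\dif W_t$ with Brownian motion on $\mR$, and
take $f(x)=x$. The drifts agree and the Brownian semigroup fixes $f$, whose second
derivative vanishes. The formula would thus give $\mE_xX_t=x$ for all $x$ and $t$,
whereas $X$ is a strict local martingale \cite{Ko06}.
\end{remark}

\section{Resolvents of the frozen equations}

\subsection{Classical tools}
Besides elementary functional analysis and the Schauder--Tychonoff theorem, we use
three facts.

\smallskip
{\it (C1) Local well-posedness.} Under $(\mathbf H_0)$, equation \eqref{frozen} has,
for every initial law, a weak solution up to explosion. It is unique in law and is a
Markov process. See \cite[Chapters 7 and 10]{SV} together with Girsanov's theorem for
$d\geq2$, and \cite[Section 5.5]{KS} for $d=1$. This fact is also the starting point
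of \cite{HWX}.

\smallskip
{\it (C2) The Dirichlet problem without drift} \cite[Theorems 9.15 and 7.26]{GT}. If
$a$ is continuous and positive definite on $\overline B_n$, then
$u\mapsto\tr(a\nabla^2u)$ is an isomorphism from $\mW_n$ onto $L^p(B_n)$. Since $p>d$,
the embedding $W^{2,p}(B_n)\subset C^1(\overline B_n)$ is compact. For $d=1$ both
statements are elementary.

\smallskip
{\it (C3) The It\^o--Krylov formula.} Let
$\dif X_t=\beta_t\,\dif t+\varsigma_t\,\dif W_t$ be an It\^o process for which
$A_t:=\frac12\varsigma_t\varsigma_t^*$ is invertible. Then $X$ almost surely spends zero
time in any given Lebesgue null set, and It\^o's formula holds for $u(X_t)$ in each of
two cases:
\begin{enumerate}[(a)]
\item $u\in W^{2,p}_{\rm loc}$, and $A_t=a(X_t)$ with $a$ continuous and positive
definite;
\item $u\in W^{2,\infty}_{\rm loc}$.
\end{enumerate}
Since $\beta$ may be unbounded, we recall the reason. If $\tau$ is a stopping time with
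$\int_0^\tau(|\beta_t|+\tr A_t)\,\dif t\leq k$, Krylov's estimate
\cite[Lemma 4.2]{Kr21} gives
\[
\mE\int_0^\tau(\det A_t)^{1/d}|g(X_t)|\,\dif t\leq C_{d,k}\|g\|_{L^d}.
\]
(For $d=1$ this follows from the Tanaka and occupation time formulas.) Stop also on
leaving a ball, and apply It\^o's formula to mollifications of $u$. They converge in
$C^1_{\rm loc}$. The second order terms converge by the estimate in case (a), and by
dominated convergence in case (b). Theorem \ref{main1} needs only case (a).

\subsection{Approximation by Dirichlet problems}

\begin{lemma}\label{dir}
Assume $(\mathbf H_0)$, and let $\mu$ be such that \eqref{frozen} does not explode. For
$\lambda>0$, the operator $\lambda-\sL_\mu:\mW_n\to L^p(B_n)$ is an isomorphism. For
$f\in C_b$ and $x\in B_n$, the function $u^\mu_n:=(\lambda-\sL_\mu)^{-1}f\in\mW_n$
satisfies
\begin{equation}\label{rep}
u^\mu_n(x)=\mE^\mu_x\int_0^{\tau_n}\e^{-\lambda t}f(X_t)\,\dif t,
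\end{equation}
and hence
\begin{equation}\label{tail}
|R^\mu_\lambda f(x)-u^\mu_n(x)|\leq\lambda^{-1}\|f\|_\infty\,
\mE^\mu_x\e^{-\lambda\tau_n}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $u\in\mW_n$ solves $(\lambda-\sL_\mu)u=f$. By (C3), applied to an extension
of $u$ to $\mR^d$,
\[
\e^{-\lambda(t\wedge\tau_n)}u(X_{t\wedge\tau_n})
+\int_0^{t\wedge\tau_n}\e^{-\lambda s}f(X_s)\,\dif s
\]
is a local martingale, and it is bounded. Take expectations and let $t\to\infty$. As $u$
vanishes on $\partial B_n$, it equals the right side of \eqref{rep}. The case $f=0$ shows
that $\lambda-\sL_\mu$ is injective.

The map $u\mapsto\lambda u-b(\cdot,\mu)\cdot\nabla u$ is bounded from
$C^1(\overline B_n)$ to $L^p(B_n)$. By (C2), $\lambda-\sL_\mu$ is therefore a compact
perturbation of an isomorphism. Being injective, it is an isomorphism by the Fredholm
alternative.
\end{proof}

\section{Existence of invariant measures}

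In this section $(\mathbf H_0)$--$(\mathbf H_2)$ are in force, and $x_0$ is a point at
which $U$ attains its minimum.

\subsection{Two properties of the resolvent}

\begin{lemma}\label{moment}
For $\mu\in\cK$, equation \eqref{frozen} does not explode. For every $\lambda>0$,
\begin{equation}\label{ball}
\lambda R^\mu_\lambda V(x_0)\leq M_0,
\end{equation}
and $\mE^\mu_x\e^{-\lambda\tau_n}\to0$ as $n\to\infty$, uniformly for $\mu\in\cK$ and $x$
in bounded sets.
\end{lemma}

\begin{proof}
By \eqref{lyap}, $\sL_\mu U\leq h(V)$ with the concave function
\[
h(r):=-\kappa_0r+\sum_ic_iM_0^{\beta_i}r^{\alpha_i}+c_0 .
\]
By \eqref{trap}, $h(M_0)\leq0$ and
$\delta:=-h'(M_0)\geq(1-\max_i\alpha_i)\kappa_0>0$. Since $h$ lies below its tangent at
$M_0$, the function $\tilde U:=(U-U(x_0))/\delta$ satisfies
\[
\sL_\mu\tilde U\leq M_0-V,\qquad\tilde U\geq0,\qquad\tilde U(x_0)=0 .
\]
For $x\in B_n$, apply It\^o's formula to $\e^{-\lambda t}\tilde U(X_t)$ up to
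$t\wedge\tau_n$ and let $t\to\infty$. This gives
\[
\Big(\min_{\partial B_n}\tilde U\Big)\,\mE^\mu_x\e^{-\lambda\tau_n}
+\mE^\mu_x\int_0^{\tau_n}\e^{-\lambda t}V(X_t)\,\dif t
\leq\tilde U(x)+\frac{M_0}\lambda .
\]
As $\min_{\partial B_n}\tilde U\to\infty$, the bound on the first term yields the uniform
convergence, and with it non-explosion. The bound on the second term at $x=x_0$ yields
\eqref{ball}.
\end{proof}

\begin{lemma}\label{cont}
For $\lambda>0$ and $f\in C_b$, the function $(\mu,x)\mapsto R^\mu_\lambda f(x)$ is
bounded and continuous on $\cK\times\mR^d$.
\end{lemma}

\begin{proof}
It is bounded by $\|f\|_\infty/\lambda$. For $u\in\mW_n$, with all norms taken on $B_n$,
\[
\|(\sL_\mu-\sL_\nu)u\|_{L^p}\leq
\|a(\cdot,\mu)-a(\cdot,\nu)\|_{L^\infty}\|\nabla^2u\|_{L^p}
+\|b(\cdot,\mu)-b(\cdot,\nu)\|_{L^p}\|\nabla u\|_{L^\infty}.
\]
So, by $(\mathbf H_2)$, the isomorphism $\lambda-\sL_\mu:\mW_n\to L^p(B_n)$ is norm
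continuous in $\mu\in\cK$, and therefore so is its inverse. Since
$\mW_n\subset C(\overline B_n)$, the function $u^\mu_n(x)$ is jointly continuous on
$\cK\times B_n$. By \eqref{tail} and Lemma \ref{moment}, it converges to
$R^\mu_\lambda f(x)$ locally uniformly on $\cK\times\mR^d$.
\end{proof}

\subsection{Proof of the existence theorem}

\begin{proof}[{\bf Proof of Theorem \ref{main1}}]
The set $\cK$ is nonempty and convex. It is compact because $V$ is lower semicontinuous
with compact sublevel sets. For $\eps>0$ and $\mu\in\cK$, define a probability measure
$T_\eps\mu$ by
\[
(T_\eps\mu)(f):=\eps R^\mu_\eps f(x_0).
\]
The map $T_\eps$ sends $\cK$ into itself by \eqref{ball}, and it is continuous by Lemma
\ref{cont}. The Schauder--Tychonoff theorem gives $\mu_\eps\in\cK$ with
$T_\eps\mu_\eps=\mu_\eps$. Choose $\eps_k\to0$ such that $\mu_{\eps_k}$ converges to some
$\mu\in\cK$.

Fix $\lambda>0$ and $f\in C_b$. Take the resolvent identity
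$R_\eps f-R_\lambda f=(\lambda-\eps)R_\eps R_\lambda f$ for the equation frozen at
$\mu_\eps$, evaluate it at $x_0$, and multiply by $\eps$. We obtain
\[
\big|\mu_\eps(f-\lambda R^{\mu_\eps}_\lambda f)\big|
=\eps\,\big|R^{\mu_\eps}_\lambda f(x_0)-\mu_\eps(R^{\mu_\eps}_\lambda f)\big|
\leq\frac{2\eps}\lambda\|f\|_\infty .
\]
The measures $\delta_{\mu_{\eps_k}}\otimes\mu_{\eps_k}$ converge weakly to
$\delta_\mu\otimes\mu$ on $\cK\times\mR^d$. Hence Lemma \ref{cont} lets us pass to the
limit, and $\mu(f-\lambda R^\mu_\lambda f)=0$. In other words,
\[
\int_0^\infty\e^{-\lambda t}\big[\mu(P^\mu_tf)-\mu(f)\big]\,\dif t=0
\qquad\text{for all }\lambda>0 .
\]
The bracket is bounded, and it is continuous in $t$ because the paths are continuous. By
uniqueness of Laplace transforms it vanishes identically. Thus the solution of
\eqref{frozen} with initial law $\mu$ has law $\mu$ at all times, and so it solves
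\eqref{sde}.
\end{proof}

\section{The anchored uniqueness principle}

In this section the hypotheses of Theorem \ref{main2} are in force. We write
$\sL_*:=\sL_{\mu_*}$ and $R^*_\lambda:=R^{\mu_*}_\lambda$.

\subsection{Comparison with the frozen equation}

\begin{lemma}\label{reg}
For $\lambda>0$ and $f\in C_b$, the function $u=R^*_\lambda f$ belongs to
$W^{2,p}_{\rm loc}$ and solves $(\lambda-\sL_*)u=f$.
\end{lemma}

\begin{proof}
By \eqref{rep}, the functions $u_n:=u_n^{\mu_*}$ are uniformly bounded and converge to
$u$ pointwise. It suffices to bound them in $W^{2,p}_{\rm loc}$, since the equation then
passes to the weak limit. This is the usual interior estimate, which we include because
$b$ is unbounded.

Let $0\leq\eta\in C_c^\infty(B_k)$, $n\geq k$ and $G:=\|\eta\nabla u_n\|_{L^{2p}}$. The
constants below do not depend on $n$. Since
\[
(\lambda-\sL_*)(\eta^2u_n)=\eta^2f-u_n\sL_*(\eta^2)
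-4\big\langle a(\cdot,\mu_*)\nabla\eta,\eta\nabla u_n\big\rangle,
\]
Lemma \ref{dir} on $B_k$ gives $\|\eta^2u_n\|_{W^{2,p}}\leq C(1+G)$, and hence
$\|\eta^2\nabla^2u_n\|_{L^p}\leq C(1+G)$. By integration by parts and H\"older's
inequality,
\begin{align*}
G^{2p}&=-\int u_n\operatorname{div}\big(\eta^{2p}|\nabla u_n|^{2p-2}\nabla u_n\big)\dif x\\
&\leq C\int|\eta\nabla u_n|^{2p-2}\big(|\eta\nabla u_n|+\eta^2|\nabla^2u_n|\big)\dif x
\leq CG^{2p-2}(1+G).
\end{align*}
Thus $G\leq C$, and $\eta^2u_n$ is bounded in $W^{2,p}$.
\end{proof}

\begin{proposition}\label{comp}
Let $X$ be admissible and $\mu_t:=\cL_{X_t}$. If $f\in\fF\cap C_b$ and $\|f\|_\fF\leq1$,
then
\begin{equation}\label{duh}
|\mu_t(f)-\nu_0(P^*_tf)|\leq(\Gamma*\sD)(t),\qquad t\geq0 .
\end{equation}
\end{proposition}

\begin{proof}
By $(\mathbf U_0)$, $\sD$ is lower semicontinuous, hence measurable. Put
$Q_s:=\sL_{\mu_s}-\sL_*$. If $\kappa_bC_b^*=0$, the first order coefficient of $Q_s$
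vanishes at $X_s$ almost surely, and we delete this term from $Q_s$. If
$\kappa_aC_a^*=0$, we likewise delete the second order term. By $(\mathbf U_1)$ and
$(\mathbf U_2)$,
\begin{equation}\label{dom}
\mE\big|Q_sP^*_rf(X_s)\big|\leq\Gamma(r)\sD(s).
\end{equation}

Let $u:=R^*_\lambda f$. If the term of order $j$ remains in $Q_s$, then
$\sK_j\in L^1(\mR_+)$ because $\Lambda<\infty$. By Fubini's theorem, the weak derivative
$\nabla^ju=\int_0^\infty\e^{-\lambda r}\nabla^jP^*_rf\,\dif r$ is then locally bounded.
So (C3) applies to $u(X_t)$: we are in case (b) if the second order term remains, and in
case (a) otherwise. By Lemma \ref{reg},
\[
\e^{-\lambda t}u(X_t)+\int_0^t\e^{-\lambda s}f(X_s)\,\dif s
-\int_0^t\!\!\int_0^\infty\e^{-\lambda(s+r)}Q_sP^*_rf(X_s)\,\dif r\,\dif s
\]
is a local martingale. By \eqref{dom}, it is dominated on each interval $[0,T]$ by an
integrable random variable. Taking expectations, we get
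\[
\int_0^T\e^{-\lambda t}\mu_t(f)\,\dif t+\e^{-\lambda T}\mu_T(u)-\nu_0(u)
=\int_0^T\!\!\int_0^\infty\e^{-\lambda(s+r)}\,\mE\,Q_sP^*_rf(X_s)\,\dif r\,\dif s
\]
for all $\lambda>0$. The two sides are the Laplace transforms of the bounded functions
\[
t\mapsto\mu_{t\wedge T}\big(P^*_{(t-T)^+}f\big)-\nu_0(P^*_tf)
\qquad\text{and}\qquad
t\mapsto\int_0^{t\wedge T}\mE\,Q_sP^*_{t-s}f(X_s)\,\dif s,
\]
which therefore agree almost everywhere. Together with \eqref{dom}, this proves
\eqref{duh} for almost every $t<T$. Both sides of \eqref{duh} are continuous in $t$: the
left because $f\in C_b$, the right because $\Gamma$ is integrable and $\sD$ is locally
bounded. As $T$ is arbitrary, \eqref{duh} holds for every $t$.
\end{proof}

\subsection{Proof of the uniqueness and convergence theorem}

\begin{proof}[{\bf Proof of Theorem \ref{main2}}]
Proposition \ref{comp}, $(\mathbf U_0)$ and $(\mathbf U_1)$ give
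$\sD\leq C_{\nu_0}\ell+\Gamma*\sD$. We iterate this inequality. The remainder
$(\Gamma^{*n}*\sD)(t)\leq\Lambda^n\sup_{[0,t]}\sD$ tends to zero, so
\begin{equation}\label{series}
\sD\leq C_{\nu_0}(\ell+\sR*\ell).
\end{equation}
Since $\sR$ is integrable and $\ell$ decreases to zero, $\sD(t)\to0$ by dominated
convergence. For a stationary solution $\sD$ is constant, hence zero. This proves
uniqueness.

If $\ell\leq w$ and $\Gamma*w\leq qw$ with $q<1$, then \eqref{series} gives
$\sD\leq C_{\nu_0}w/(1-q)$. The choices $w(t)=\e^{-\theta t}$ and $w(t)=(1+t)^{-\gamma}$
yield (i) and (ii).

The bound in (iii) follows from \eqref{series} and $1+t\leq(1+s)(1+t-s)$ for
$0\leq s\leq t$. Finally,
$(1+s_1+\dots+s_n)^\gamma\leq n^\gamma\sum_{i}(1+s_i)^\gamma$ shows that
$J\leq m_\gamma\sum_{n\geq1}n^{\gamma+1}\Lambda^{n-1}<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSY22} Bao, J., Scheutzow, M. and Yuan, C.: Existence of invariant probability
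measures for functional McKean--Vlasov SDEs. {\it Electron. J. Probab.} {\bf 27} (2022);
arXiv:2107.13881.

\bibitem{BRS19} Bogachev, V.I., R\"ockner, M. and Shaposhnikov, S.V.: Convergence in
variation of solutions of nonlinear Fokker--Planck--Kolmogorov equations to stationary
measures. {\it J. Funct. Anal.} {\bf 276} (2019), 3681--3713.

\bibitem{Cor25} Cormier, Q.: On the stability of the invariant probability measures of
McKean--Vlasov equations. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 61} (2025),
2405--2429.

\bibitem{Daw83} Dawson, D.A.: Critical dynamics and fluctuations for a mean-field model of
cooperative behavior. {\it J. Stat. Phys.} {\bf 31} (1983), 29--85.

\bibitem{GT} Gilbarg, D. and Trudinger, N.S.: {\it Elliptic Partial Differential Equations
of Second Order}. 2nd ed., Springer, Berlin (1983).

\bibitem{HWX} Hua, S., Wang, T. and Xie, L.: Long-time behavior of McKean--Vlasov
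stochastic systems with singular coefficients. arXiv:2609.27267 (2026).

\bibitem{IMWX} Iturriaga, R., Mendico, C., Wang, K. and Xu, Y.: Discretization and
vanishing discount problems for first-order mean field games. arXiv:2509.14541 (2025).

\bibitem{JN21} Ja\'skiewicz, A. and Nowak, A.S.: Constrained discounted stochastic games.
arXiv:2112.07960 (2021).

\bibitem{KS} Karatzas, I. and Shreve, S.E.: {\it Brownian Motion and Stochastic Calculus}.
2nd ed., Springer, New York (1991).

\bibitem{Kh12} Khasminskii, R.: {\it Stochastic Stability of Differential Equations}.
2nd ed., Springer, Heidelberg (2012).

\bibitem{Ko06} Kotani, S.: On a condition that one-dimensional diffusion processes are
martingales. In: {\it S\'eminaire de Probabilit\'es XXXIX}. Lecture Notes in Mathematics,
vol. {\bf 1874}, Springer, Berlin (2006), 149--156.

\bibitem{KB37} Kryloff, N. and Bogoliouboff, N.: La th\'eorie g\'en\'erale de la mesure
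dans son application \`a l'\'etude des syst\`emes dynamiques de la m\'ecanique non
lin\'eaire. {\it Ann. of Math.} {\bf 38} (1937), 65--113.

\bibitem{Kr21} Krylov, N.V.: On time inhomogeneous stochastic It\^o equations with drift in
$L_{d+1}$. {\it Ukrainian Math. J.} {\bf 72} (2021), 1420--1444; arXiv:2005.08831.

\bibitem{MT93} Meyn, S.P. and Tweedie, R.L.: Stability of Markovian processes III:
Foster--Lyapunov criteria for continuous-time processes. {\it Adv. Appl. Probab.} {\bf 25}
(1993), 518--548.

\bibitem{SV} Stroock, D.W. and Varadhan, S.R.S.: {\it Multidimensional Diffusion
Processes}. Springer, Berlin (1979).

\bibitem{SW25} Sun, W. and Wong, E.: Existence of periodic and stationary solutions to
distribution-dependent SDEs. arXiv:2501.09176 (2025).

\bibitem{XXZ26} Xia, P., Xie, L. and Zhang, X.: Derivative estimates for SDEs with singular
and unbounded coefficients. arXiv:2604.00685 (2026).

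\bibitem{XZ20} Xie, L. and Zhang, X.: Ergodicity of stochastic differential equations with
jumps and singular coefficients. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 56}
(2020), 175--229.

\bibitem{Zh23} Zhang, S.-Q.: Existence and non-uniqueness of stationary distributions for
distribution dependent SDEs. {\it Electron. J. Probab.} {\bf 28} (2023), 1--34.

\end{thebibliography}
\end{document}
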